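\documentclass[10pt]{amsart}

\usepackage{times,amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\wT}{\widetilde T}
\newcommand{\wR}{\widetilde\rho}

\begin{document}

\title[The affine groups of two symmetric origamis]{The homology action of the affine groups of two symmetric origamis, read from a single triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Matheus and Yoccoz determined how the affine groups of the Eierlegende Wollmilchsau (genus $3$) and of the Ornithorynque (genus $4$) act on relative homology. We give a short proof of their two theorems, in full, which treats both surfaces at once. One flat triangle yields two $2\times2$ matrices over the Gaussian or Eisenstein integers. The $D_4$ root system is the set of unit vectors for a Hermitian form preserved by these matrices, and the congruence subgroups come from reducing the periods modulo $2$ or $3$.
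\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The aim of this note is to reprove, with very little computation, the two main theorems of Matheus and Yoccoz \cite{MY}. We first fix the vocabulary and review what is known about the two surfaces concerned.

\subsection{The affine group and the homology of a translation surface}

Let $\omega$ be a nonzero holomorphic $1$-form on a compact Riemann surface $M$, with set of zeros $\Sigma$. We write $\Aff$ for the group of orientation-preserving homeomorphisms of $(M,\Sigma)$ that are affine in the flat charts of $\omega$, and $D:\Aff\to SL(2,\bR)$ for the derivative. The image of $D$ is the \emph{Veech group}. The period map $\hol(c)=\int_c\omega\in\bC=\bR^2$ satisfies
\[
\hol(fc)=Df\cdot\hol(c)\qquad (f\in\Aff).
\]
For a square-tiled surface, $H_1^{(0)}$ denotes the kernel of $\hol$ in $H_1(M,\bQ)$, and $H_1^{st}$ its orthogonal for the intersection form. Both are $\Aff$-invariant. A linear map will be called \emph{symplectic} if it preserves the intersection form.

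We write $\Gamma(n)$ for the kernel of $SL(2,\bZ)\to SL(2,\bZ/n)$. For a root system $R$, the automorphism group and the Weyl group are denoted by $A(R)$ and $W(R)$.

\subsection{The two origamis}

The Eierlegende Wollmilchsau $M_3$ is due to Forni \cite{Fo} and, independently, to Herrlich, M\"oller and Schmith\"usen (see \cite{HS}). The Ornithorynque $M_4$ is due to Forni and Matheus (see \cite{FMZ}). They are the smooth projective curves
\begin{equation}\label{e.curve}
w^N=z^3-z,\qquad \omega=c\,\frac{dz}{w^{N/2}},
\end{equation}
with $N=4$ and $N=6$ respectively; the constant $c$ is fixed in Subsection~\ref{s.surface}. Their $SL(2,\bR)$-orbits are presented in \cite{MY} by the equations $w^4=\prod_{\mu=1}^4(z-x_\mu)$ and $w^6=z^3\prod_{\mu=1}^3(z-x_\mu)$. Sending the branch point $x_4$, respectively $0$, to infinity puts these in the form $w^N=\text{cubic}$. Both surfaces have Veech group $SL(2,\bZ)$, as Lemma~\ref{l.aff} will confirm.

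The proof in \cite{MY} is a separate calculation for each surface. It tabulates the action of generators of $\Aff$ on the sides of the squares, exhibits the roots, and works out the intersection numbers. The survey \cite{FM} presents the Ornithorynque in the same way.

The \emph{finiteness} of the action on $H_1^{(0)}$ is now well understood through the theory of cyclic covers: the characters of the deck group split the homology, and the relevant pieces carry definite Hermitian forms. See Deligne--Mostow \cite{DM}, McMullen \cite{Mc}, and Forni--Matheus--Zorich \cite{FMZ}. The work closest to ours is that of Wu \cite{Wu}, who treats the relative cohomology of all abelian covers of the pillowcase, decides when its relative part splits off, and describes the projective action by triangle groups. For the finer assertions below (root systems, Weyl groups, congruence kernels), we know of no proof other than the original one.

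\subsection{Statement of the results}

The items are numbered as in \cite{MY}.

\begin{theorem}[Matheus--Yoccoz]\label{t.A}
The following hold for $M=M_3$.
\begin{enumerate}
\item There is an invariant splitting $H_1(M,\Sigma,\bQ)=H_1^{st}\oplus H_1^{(0)}\oplus H_{rel}$. On $H_{rel}$, the group $\Aff$ acts via the group $S_4$ of permutations of $\Sigma$.
\item $H_1^{(0)}$ is spanned by an invariant root system $R$ of type $D_4$. The resulting homomorphism $Z:\Aff\to A(R)$ has an image of order $96$.
\item $Z^{-1}(W(R))=D^{-1}(\Gamma(2))$, and $\Aff$ maps onto $A(R)/W(R)\simeq S_3$.
\item $Z(\Aff)\cap W(R)$ has order $16$ and is the set of symplectic elements of $W(R)$.
\item $D$ restricts to an isomorphism from the kernel of the action on $H_1^{(0)}\oplus H_{rel}$ onto $\Gamma(4)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Matheus--Yoccoz]\label{t.B}
The following hold for $M=M_4$.
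\begin{enumerate}
\item There are invariant splittings $H_1(M,\Sigma,\bQ)=H_1^{st}\oplus H_1^{(0)}\oplus H_{rel}$ and $H_1^{(0)}=H_\tau\oplus\breve H$. On $H_{rel}$, the group $\Aff$ acts via the group $S_3$ of permutations of $\Sigma$.
\item $H_\tau$ is a plane, on which $\Aff$ acts via a group of rotations isomorphic to $\bZ/6$.
\item $\breve H$ has dimension $4$, and $\breve H\otimes\bC$ is the direct sum of two invariant planes.
\item $\breve H$ is spanned by an invariant root system $R$ of type $D_4$. The resulting homomorphism $Z:\Aff\to A(R)$ has an image of order $72$.
\item $D$ restricts to an isomorphism from $Z^{-1}(W(R))$ onto $SL(2,\bZ)$. The image of $\Aff$ in $A(R)/W(R)\simeq S_3$ is cyclic of order $3$.
\item $Z(\Aff)\cap W(R)$ is isomorphic to $SL(2,\bZ/3)$, of order $24$, and is the set of symplectic elements of $W(R)$.
\item $D$ restricts to an isomorphism from $\ker Z$ onto $\Gamma(3)$.
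\end{enumerate}
\end{theorem}

Our proof rests on two facts. First, the $4$-dimensional piece of the homology contains a natural lattice $L$ of rank two over $\bZ[\zeta]$, where $\zeta=e^{2\pi i/N}$, and $Z(\Aff)$ is the whole unitary group of $L$. Second, the action on $L/(1+\zeta)L$ is the derivative, reduced modulo $2$ or $3$. We never label the squares, use the quaternion group, or compute an intersection number.

Several ingredients are classical, although we prove what we need of them. Subsections \ref{s.aff} and \ref{s.split} are the standard cyclic cover argument, as in \cite{Wu}. The matrices of Subsection~\ref{s.triangle} are a form of the Burau representation of the braid group on three strands (see \cite{Mc}, \cite{FK}), which at the parameter $-1$ becomes the standard action of $SL(2,\bZ)$. Reducing the homology of a cyclic cover modulo a ramified prime to get a level structure is also a known device (see for instance \cite{Lo}). So are the Gaussian and Eisenstein structures of the $D_4$ lattice, whose unitary groups are the Shephard--Todd groups $G_8$ and $G_5$ (see \cite{LT}). The contribution of this note is to combine these into a proof of both theorems. No result of the works just mentioned is assumed.

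\section{The cyclic covers of degree $4$ and $6$}\label{s.common}

Throughout this section, $(M,\omega)$ is given by \eqref{e.curve} with $N\in\{4,6\}$. Subsections \ref{s.surface} and \ref{s.aff} describe the surface and its affine group, and Subsection~\ref{s.split} splits the homology. Subsection~\ref{s.triangle} contains the only geometric computation. It leads to the lattice $L$ in Subsection~\ref{s.lattice}, to the roots in Subsection~\ref{s.roots}, and to the image of the affine group in Subsection~\ref{s.image}.

\subsection{The square-tiled surface $(M,\omega)$}\label{s.surface}

The map $\phi(z,w)=(z,w^{N/2})$ sends $M$ onto the elliptic curve $E=\{y^2=z^3-z\}$, whose period lattice is square. Choose $c$ so that the form $c\,dz/y$ identifies $E$ with $\bR^2/2\bZ^2$, the origin being at $z=\infty$. Then $\omega$ is the pull-back by $\phi$ of the standard form. The function $z$ identifies $E/\pm1$ with the sphere, and $E[2]=\bZ^2/2\bZ^2$ with the four branch points of $z:M\to\mathbb P^1$.

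The deck group of $z$ is generated by $t(z,w)=(z,\zeta w)$, where $\zeta=e^{2\pi i/N}$, and that of $\phi$ by $t^2$. The map $t$ is affine, with $Dt=-\Id$. The local monodromy of $z$ is $t$ at the three finite branch points and $t^{-3}$ at infinity.

Above each finite branch point there is thus a single point, of cone angle $N\pi$, around which $t$ is the counterclockwise rotation by $\pi$. Above infinity there is one point of angle $4\pi$ if $N=4$, and there are three regular points if $N=6$. Consequently $t$ fixes $\Sigma$ pointwise, and $\phi$ identifies $\Sigma$ with $E[2]$ if $N=4$ and with $E[2]\setminus\{0\}$ if $N=6$. The genus is $3$ or $4$ accordingly.

Since $\phi$ is totally ramified at some point, every loop of $E$ based at its image lifts to a loop. Hence
\begin{equation}\label{e.periods}
\hol(H_1(M,\bZ))=2\bZ^2 .
\end{equation}

\subsection{The affine group}\label{s.aff}

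\begin{lemma}\label{l.aff}
The group $\Aff$ consists of the lifts to $M$ of the maps $u\mapsto Au+v$ of $E$, where $A\in SL(2,\bZ)$, and $v\in E[2]$ if $N=4$, $v=0$ if $N=6$. Each of these maps does lift, and $t$ is central in $\Aff$.
\end{lemma}

\begin{proof}
Such a map commutes with $-1$, so it induces an orientation-preserving homeomorphism of the sphere. This homeomorphism permutes the branch points and respects their local monodromies (note that $t^{-3}=t$ when $N=4$). It therefore has $N$ lifts to $M$, all commuting with $t$. They cover the maps $\pm(Au+v)$ of $E$, and composition with $t$ changes the sign. In particular they are affine.

Conversely, let $f\in\Aff$ and $A=Df$. By \eqref{e.periods}, $A\in SL(2,\bZ)$. The map $\phi\circ f-A\circ\phi:M\to E$ has zero derivative, so it is a constant $v$. As $f$ preserves $\Sigma$ and $A$ preserves $\phi(\Sigma)$, translation by $v$ preserves $\phi(\Sigma)$. This forces $v\in E[2]$ if $N=4$, and $v=0$ if $N=6$.
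\end{proof}

Let $G\subset\Aff$ be the subgroup defined by $v=0$; thus $G=\Aff$ when $N=6$. By the lemma, the sequence
\begin{equation}\label{e.G}
1\longrightarrow\langle t^2\rangle\longrightarrow G\stackrel{D}{\longrightarrow}SL(2,\bZ)\longrightarrow1
\end{equation}
is exact. Moreover, $\Aff$ induces all permutations of $\Sigma$, because the affine and linear groups of $(\bZ/2)^2$ are $S_4$ and $S_3$. The subgroup fixing $\Sigma$ pointwise is $G\cap D^{-1}(\Gamma(2))$.

\subsection{The subspaces $H_{rel}$, $H_1^{st}$ and $H_1^{(0)}$}\label{s.split}

For $d\mid N$, let $V_d$ be the kernel of $\Phi_d(t)$ in $H_1(M,\Sigma,\bQ)$, where $\Phi_d$ is the $d$-th cyclotomic polynomial. The relative homology is the direct sum of the $V_d$, and each $V_d$ is $\Aff$-invariant because $t$ is central. Set $H_{rel}=V_1$ and $V=V_N$.

\begin{lemma}\label{l.split}
\begin{enumerate}
\item The boundary map is an equivariant isomorphism from $H_{rel}$ onto the space of elements of $\bQ^\Sigma$ with sum zero.
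\item One has $H_1^{st}=V_2$. If $N=4$, then $H_1^{(0)}=V$. If $N=6$, then $H_1^{(0)}=V_3\oplus V$ and $\dim V_3=2$.
\item $V$ has dimension $4$, and the intersection form is nondegenerate on it.
\end{enumerate}
\end{lemma}

\begin{proof}
As $t$ acts trivially on $\Sigma$, the boundary map kills $V_d$ for $d>1$. For $k\mid N$, the subspace of $H_1(M,\bQ)$ fixed by $t^k$ is isomorphic to the homology of $M/\langle t^k\rangle$, which is the curve $y^k=z^3-z$. This curve has genus $0$ for $k=1$, and genus $1$ for $k=2,3$. The case $k=1$ gives $H_1(M,\bQ)=\bigoplus_{d>1}V_d$, and (1) follows. The other cases give $\dim V_2=2$ and, if $N=6$, $\dim V_3=2$. This leaves $\dim V=4$.

Since $\hol\circ t=-\hol$, the period map vanishes on $V_d$ for $d\ne2$. By \eqref{e.periods} it is then injective on $V_2$, so $H_1^{(0)}=\bigoplus_{d>2}V_d$. Finally, $t$ is symplectic, so the $V_d$ with $d>1$ are mutually orthogonal. The remaining assertions follow.
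\end{proof}

We let $Z$ denote the action of $\Aff$ on $V$. We regard $V$ as a plane over $\bQ(\zeta)$, and $V\otimes\bR$ as a plane over $\bC$, with $\zeta$ acting as $t$. All the maps $Z(f)$ are complex linear.

\subsection{The action of $\wT$ and $\wR$ on a triangle}\label{s.triangle}

Let $\Delta\subset\bR^2$ be the triangle with vertices $(1,1)$, $(0,1)$, $(1,0)$, and put
\[
T(x,y)=(x+y,\,y),\qquad \rho(x,y)=(2-x-y,\,x).
\]
Both maps induce linear automorphisms of $E$, and $\rho$ permutes the vertices of $\Delta$ cyclically, in the order listed. The union $\Delta\cup T\Delta$ is the large triangle of Figure~\ref{f.triangle}. It is convex and meets $\bZ^2$ only at four boundary points, so its projection to $E$ has a continuous lift $\iota:\Delta\cup T\Delta\to M$. As $\phi$ is a normal cover, we can choose lifts $\wT,\wR\in G$ such that $\wT\iota=\iota T$ and $\wR\,\iota=\iota\rho$ on $\Delta$.

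\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.1,>=stealth,shorten >=3pt]
\draw[->] (1,1)--(0,1) node[midway,above]{$\alpha$};
\draw[->] (0,1)--(1,0) node[midway,below left]{$\beta$};
\draw[->] (1,0)--(1,1) node[pos=.4,right]{$\gamma$};
\draw[->] (1,1)--(2,1) node[midway,above]{$t\alpha$};
\draw[dashed] (1,0)--(2,1);
\fill (0,1) circle (.02) node[left]{$(0,1)$};
\fill (1,1) circle (.02) node[above]{$(1,1)$};
\fill (2,1) circle (.02) node[right]{$(2,1)$};
\fill (1,0) circle (.02) node[below]{$(1,0)$};
\node at (.68,.72){$\Delta$};
\node at (1.35,.72){$T\Delta$};
\end{tikzpicture}
\caption{The triangle $\Delta\cup T\Delta$, lifted to $M$.}\label{f.triangle}
\end{figure}

Let $\alpha,\beta,\gamma$ be the images under $\iota$ of the sides of $\Delta$, oriented as in the figure. They join points of $\Sigma$, and $\alpha+\beta+\gamma=0$ in $H_1(M,\Sigma,\bZ)$. The image of the segment from $(1,1)$ to $(2,1)$ is obtained from $\alpha$ by a counterclockwise rotation of angle $\pi$ about $\iota(1,1)$, so it is $t\alpha$. We can now read off
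\begin{equation}\label{e.action}
\wR\alpha=\beta,\qquad \wR\beta=\gamma=-\alpha-\beta,\qquad
\wT\alpha=-t\alpha,\qquad \wT\beta=-\gamma=\alpha+\beta .
\end{equation}

\subsection{The lattice $L$ and its reduction}\label{s.lattice}

Put $\cO=\bZ[\zeta]$ and $\theta=1+\zeta$. Let $p=|\theta|^2=\Phi_N(-1)$, and let $m$ be the order of $-\zeta$. Thus
\[
(N,p,m)=(4,2,4)\quad\text{or}\quad(6,3,3).
\]
In both cases $\cO/\theta\cO=\bZ/p$ and $\bar\theta\cO=\theta\cO$. The ring $\cO$ has $N$ units, the powers of $\zeta$. Those congruent to $1$ modulo $\theta$ are the $m$ powers of $-\zeta$. The elements of squared modulus $p$ are the unit multiples of $\theta$.

Let $\pr:H_1(M,\bQ)\to V$ be the projection along the other $V_d$. The lattice
\[
L=\pr\big(H_1(M,\bZ)\big)
\]
is $\Aff$-invariant. It contains $a=\pr((1-t)\alpha)$ and $b=\pr((1-t)\beta)$.

\begin{lemma}\label{l.lattice}
\begin{enumerate}
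\item The classes $(1-t)\alpha$ and $(1-t)\beta$ generate $H_1(M,\bZ)$ over $\bZ[t]$, and $L=\cO a\oplus\cO b$.
\item There is an isomorphism $L/\theta L\simeq(\bZ/p)^2$ under which every $f\in\Aff$ acts by $Df$ modulo $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The square $[0,1]^2$ embeds in the sphere $E/\pm1$. Hence $\alpha\cup\beta$ projects to a simple arc through the three finite branch points, whose complement is a disc containing only one branch point. The preimage $X$ of this arc therefore cuts $M$ into discs, and $H_1(X,\bZ)$ maps onto $H:=H_1(M,\bZ)$. The graph $X$ has three vertices. The first two are joined by the edges $t^k\alpha$, and the last two by the edges $t^k\beta$. This gives the generators of $H$. So $a,b$ generate $L$ over $\cO$, and they are independent because $\dim_{\bQ(\zeta)}V=2$.

The composite of the surjections $\bZ[t]^2\to H\to L=\cO^2$ is reduction modulo $\Phi_N(t)$. Hence $L=H/\Phi_N(t)H$ and
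\[
L/\theta L=H/\big(\Phi_N(t)H+(1+t)H\big).
\]
The map $\frac12\hol:H\to\bZ^2$ is onto by \eqref{e.periods}, and it transforms $f$ into $Df$, in particular $t$ into $-1$. As $\Phi_N(-1)=p$, it induces an equivariant surjection $L/\theta L\to(\bZ/p)^2$. Both groups have $p^2$ elements.
\end{proof}

\subsection{The root system $R$}\label{s.roots}

By \eqref{e.action},
\[
\wR a=b,\qquad \wR b=-a-b,\qquad \wT a=-\zeta a,\qquad \wT b=a+b .
\]
We diagonalize $\wT$ by giving the vector $xa+yb$ the coordinates $(s,y)$, where $s=y-\theta x$. Then
\[
L=\{(s,y)\in\cO^2:\ s\equiv y \bmod\theta\},\qquad a=(-\theta,0),\qquad b=(1,1),
\]
and $\wT(s,y)=(-\zeta s,y)$. Consider the positive definite Hermitian form
\[
h\big((s,y),(s',y')\big)=\frac{s\overline{s'}+(p-1)\,y\overline{y'}}{p}.
\]
It is clearly preserved by $t$ and $\wT$. We have $h(a,a)=h(b,b)=1$ and $h(b,a)=-1/\theta$. From $1/\theta+1/\bar\theta=1$ we get $h(a+b,a+b)=1$ and $h(-a-b,b)=-1/\theta$, so $\wR$ preserves $h$ as well.

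We equip $V\otimes\bR$ with the scalar product $\langle u,u'\rangle=2\,\mathrm{Re}\,h(u,u')$.

\begin{lemma}\label{l.roots}
The set $R=\{u\in L:\ h(u,u)=1\}$ is a root system of type $D_4$, with root lattice $L$.
\end{lemma}

\begin{proof}
If $s\equiv y$ modulo $\theta$, then $|s|^2\equiv|y|^2$ modulo $p$. So $h(u,u)\in\bZ$ on $L$, and $L$ is an even integral lattice for $\langle\cdot,\cdot\rangle$. For $r\in R$, the reflection $u\mapsto u-\langle u,r\rangle r$ thus preserves $L$ and $R$. Since $R$ contains the $\bZ$-basis $a,\zeta a,b,\zeta b$ of $L$, it is a simply laced root system of rank $4$ with root lattice $L$.

The solutions of $|s|^2+(p-1)|y|^2=p$ in $L$ fall into three families:
\begin{itemize}
\item[(i)] $y=0$ and $s$ is a unit multiple of $\theta$ ($N$ solutions);
\item[(ii)] $s$ and $y$ are units, congruent modulo $\theta$ ($Nm$ solutions);
\item[(iii)] only if $N=4$: $s=0$ and $y$ is a unit multiple of $\theta$ ($4$ solutions).
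\end{itemize}
The total is $4+16+4=24$ or $6+18=24$. The simply laced systems of rank $4$ other than $D_4$ (namely $A_4$, $A_3+A_1$, $2A_2$, $A_2+2A_1$, $4A_1$) have at most $20$ roots.
\end{proof}

We shall use one standard property of type $D_4$ \cite[Ch.~VI, \S4.8 and Planche IV]{Bo}. If $L^*$ is the dual lattice, then $L^*/L\simeq(\bZ/2)^2$, and the action of $A(R)$ on this group induces an isomorphism
\begin{equation}\label{e.weyl}
A(R)/W(R)\ \stackrel{\sim}{\longrightarrow}\ GL(L^*/L)\simeq S_3 .
\end{equation}

\subsection{The image of the affine group}\label{s.image}

Let $U$ be the group of complex linear elements of $A(R)$. These preserve $h$.

\begin{proposition}\label{p.image}
One has $Z(G)=Z(\Aff)=U$. This group has order $24m$, and it is the set of symplectic elements of $A(R)$.
\end{proposition}

\begin{proof}
Let $U'\subset U$ be generated by the actions of $t$, $\wT$ and $\wR$. Using $t$ and $\wT$ alone, we obtain all the maps $(s,y)\mapsto(\varepsilon s,\varepsilon'y)$, where $\varepsilon,\varepsilon'$ are units congruent modulo $\theta$. These maps are transitive on each of the families (i), (ii), (iii). Next, $\wR$ sends $a$, of family (i), to $b$, of family (ii). When $N=4$, it also sends $a+\theta b=(0,\theta)$, of family (iii), to $-\theta a-\zeta b$, of family (ii). So $U'$ is transitive on $R$.

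An element of $U$ fixing $a$ preserves the orthogonal line $\{s=0\}$, so it has the form $(s,y)\mapsto(s,\delta y)$. The image $(1,\delta)$ of $b$ is a root, hence $\delta$ is a unit congruent to $1$ modulo $\theta$. These $m$ maps all lie in $U'$. Therefore $U=U'\subset Z(G)$, and $|U|=24m$.

Write the intersection form on $V\otimes\bR$ as $\langle Ju,u'\rangle$, with $J$ real linear and invertible. The maps $t$, $\wT$, $\wR$ preserve both the intersection form and the scalar product, so they commute with $J$. Commuting with $t$, the map $J$ is complex linear. Commuting with $\wT$, it has $a$ as an eigenvector. Commuting with $\wR$, it has $b$ as an eigenvector with the same eigenvalue. Thus $J$ is a nonzero scalar, which is purely imaginary because the intersection form is alternating.

It follows that an element of $A(R)$ is symplectic if and only if it is complex linear. It also follows that every $Z(f)$, being complex linear and symplectic, preserves the scalar product. As $Z(f)$ preserves $L$, it belongs to $U$.
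\end{proof}

\section{Proof of Theorem~\ref{t.A}}

Here $N=4$, $\theta=1+i$, $p=2$ and $V=H_1^{(0)}$. Item (1) is given by Lemma~\ref{l.split} and the end of Subsection~\ref{s.aff}. Item (2) is given by Lemma~\ref{l.roots} and Proposition~\ref{p.image}. It remains to locate the Weyl group and to find the kernel.

\subsection{The Weyl group}

For $u=(s,y)$ and $u'=(s',y')$ in $L$, we have
\[
2h(u,u')=s\overline{s'}+y\overline{y'}\equiv2y\overline{y'}\equiv0\mod\theta .
\]
Hence $\theta^{-1}L\subset L^*$. Both lattices contain $L$ with index $4$, so they are equal, and multiplication by $\theta$ is an equivariant isomorphism $L^*/L\simeq L/\theta L$. By \eqref{e.weyl} and Lemma~\ref{l.lattice}, the homomorphism $\Aff\to A(R)/W(R)$ is therefore the derivative modulo $2$. This proves (3).

In particular, $U\cap W(R)$ has order $96/6=16$. By Proposition~\ref{p.image}, it is the set of symplectic elements of $W(R)$, which proves (4).

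\subsection{The kernel}

An affine map acts trivially on $H_{rel}$ exactly when it fixes $\Sigma$ pointwise, that is, when it lies in $G\cap D^{-1}(\Gamma(2))$. By (3), $\ker Z\subset D^{-1}(\Gamma(2))$. So the kernel in (5) is $K=G\cap\ker Z$.

Since $Z(t^2)=-1$, the sequence \eqref{e.G} shows that $D$ is injective on $K$, and that $Z$ induces a surjection
\[
SL(2,\bZ)\longrightarrow U/\{\pm1\}
\]
with kernel $D(K)$. Thus $D(K)$ is a normal subgroup of index $48$. It contains $T^4$, because $Z(\wT)$ has order $4$. The subgroup $\Gamma(4)$ is also normal of index $48$ and contains $T^4$.

It now suffices to check that the normal closure of $T^4$ has index at most $48$, for both groups are then equal to it. The group $PSL(2,\bZ)$ is generated by two elements of orders $2$ and $3$ with product $T$. Its quotient by the normal closure of $T^4$ is thus a quotient of $\langle x,y\mid x^2,y^3,(xy)^4\rangle\simeq S_4$, and has order at most $24$. This gives the bound, and finishes the proof of Theorem~\ref{t.A}.\qed

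\section{Proof of Theorem~\ref{t.B}}

Here $N=6$ and $p=3$. We set $H_\tau=V_3$ and $\breve H=V$. Items (1) and (4) follow from Section~\ref{s.common} as in the previous case. In (3), the two planes are the eigenspaces of the central element $t$ for the conjugate eigenvalues $\zeta$ and $\bar\zeta$. We treat $H_\tau$ first, and then the Weyl group and the kernel together.

\subsection{The subspace $H_\tau$}

The action of $t$ makes $H_\tau$ a line over $\bQ(e^{2\pi i/3})$. An affine map acts on it by a scalar that preserves a lattice. This scalar is a unit of $\bZ[e^{2\pi i/3}]$, hence a sixth root of unity.

By Lemma~\ref{l.lattice}(1) and \eqref{e.action}, the images of $(1-t)\alpha$ under $\Aff$ span $H_1(M,\bQ)$, so this class has a nonzero component in $H_\tau$. Thus $\wT$ acts on $H_\tau$ as $-t$, which has order $6$. This proves (2).

\subsection{The Weyl group and the kernel}

On $L^*/L\simeq(\bZ/2)^2$, the map $t$ satisfies $t^2-t+1=0$, so it has order $3$. Since $t$ is central, \eqref{e.weyl} shows that the image of $\Aff$ in $A(R)/W(R)\simeq S_3$ centralizes an element of order $3$. This image is therefore the subgroup of order $3$, and $\ker D=\langle t^2\rangle$ maps isomorphically onto it. Hence
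\[
\Aff=\ker D\times Z^{-1}(W(R)),
\]
which gives (5). It also shows that $U\cap W(R)$ has order $72/3=24$.

By Lemma~\ref{l.lattice}(2), the composite
\[
SL(2,\bZ)\simeq Z^{-1}(W(R))\ \stackrel{Z}{\longrightarrow}\ U\cap W(R)\ \longrightarrow\ GL(L/\theta L)
\]
is reduction modulo $3$. The last arrow thus has image $SL(2,\bZ/3)$, of order $24$, and so it is injective. Together with Proposition~\ref{p.image}, this proves (6). The injectivity also shows that $\ker Z$, which lies in $Z^{-1}(W(R))$, corresponds under $D$ to the kernel $\Gamma(3)$ of the composite. This is (7), and Theorem~\ref{t.B} is proved.\qed

\end{document}
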